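\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\vol}{|\Lambda|}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{Spin dynamics of ultracold bosons in triangular optical lattices
across the superfluid--Mott insulator transition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Optical lattices can be used to tune the spin-changing dynamics of a Bose gas.
Experiments are usually interpreted with single-mode mean-field theory and a
coupling proportional to the mean density, a description that presupposes a large
superfluid fraction. In this paper we derive the spin dynamics rigorously from the
spinor Bose--Hubbard model, in the limit of a large sample and weak spin-dependent
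forces. The result holds at every filling and every ratio $U/J$, on the triangular
lattice and on cubic lattices of any dimension. It covers the superfluid, the Mott
insulator and the critical points between them. The mean-field equation becomes
exact without any condensate, provided the filling $\av n$ in its coupling is
replaced by the ratio $\av{n(n-1)}/\av n$ of the spinless ground state. In a trap
much larger than the spin healing length the equation holds locally. We finally show
that the $F=1$ spin dynamics resonance survives in the insulator, that it always lies
below its density-based estimate, and that each Mott shell has a resonance of its own.
\end{abstract}

\section{Introduction}

Optical lattices give access to Bose gases at any strength of correlation, from nearly
pure condensates to Mott insulators \cite{Fisher,Bloch}. If the atoms carry a
hyperfine spin, collisions also move population between Zeeman states \cite{SKU}. The
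responsible coupling is weak, about $0.5\%$ of the spin-independent repulsion for
$^{87}$Rb in $F=1$. Two limits are well understood. A condensate performs collective
single-mode oscillations, with a resonance where spin-dependent interaction and
quadratic Zeeman effect balance \cite{Law,Kron}. Isolated lattice sites perform
few-body Rabi oscillations \cite{Widera}.

Becker \emph{et al.}\ \cite{Becker} observed the superfluid--Mott insulator (SF-MI)
transition in a triangular lattice and explored the range between these limits. They
found that single-mode theory, with a coupling rescaled by the mean density, accounts
for their data while a significant superfluid fraction remains. A lattice-tuned
resonance was later seen in sodium under the same condition \cite{Zhao}.

At strong correlation, theory has relied on the Gutzwiller approximation
\cite{Mahmud,Natu} or on a projection onto the lowest spin multiplet of a finite
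system \cite{Rey,Kajtoch}. Closest to our result is the work of Kajtoch, Witkowska
and Sinatra \cite{Kajtoch}, who relate the collective nonlinearity of a two-component
gas across the transition to its on-site pair correlations. Such projections are
justified by a gap that closes as the sample grows. Rigorous derivations of spinor
mean-field equations assume complete condensation \cite{MO}. Rigorous mean-field
limits of the strongly interacting Bose--Hubbard model use a diverging coordination
number \cite{FPP}.

In this paper we prove that the single-mode equation is asymptotically exact at every
lattice depth, and we determine its coupling. No condensate, spectral gap, large
filling or large coordination number is needed. The main step is to show that a state
of small excess energy \emph{per site} has locally symmetric spins. This is a local
version of the theorem of Eisenberg and Lieb \cite{EL}. We combine it with a block
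replacement, as in the theory of hydrodynamic limits \cite{GPV}, and with Pickl's
counting method \cite{Pickl}. The theorem is stated in Section~\ref{sec:thm}.

\section{The lattice model}

We set $\hbar=1$ and label the sites by $\Lambda=(\mathbb Z/L\mathbb Z)^d$. The $z$
neighbour vectors $e$ form a symmetric subset of $\{-1,0,1\}^d\setminus\{0\}$ that
contains the unit vectors. For the triangular lattice they are $\pm(1,0)$, $\pm(0,1)$
and $\pm(1,1)$. Stacked triangular and cubic lattices are also included. Each atom has
$s$ internal states. With $T_{yx}=\sum_m a^\dagger_{ym}a_{xm}$ and $n_x=T_{xx}$, the
Hamiltonian is $H=H_0+\eps V$, where
\begin{align}
H_0&=-J\sum_{x,e}T_{x+e,x}+\sum_x\Big[\frac U2n_x(n_x-1)-\mu(x/L)\,n_x\Big],\\
V&=\sum_i h_i+\sum_{i<j}\delta_{x_i,x_j}W_{ij}.
\end{align}
Here $J,U>0$, the function $\mu$ is continuous on the unit torus, and $i,j$ label
atoms. The matrices $h$ on $\mathbb C^s$ and $W$ on $\mathbb C^s\otimes\mathbb C^s$
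are Hermitian, and $W_{12}=W_{21}$. This allows any hyperfine spin and any
spin-dependent contact interaction. We write $E_0$ for the lowest energy of $H_0$ in
Fock space and $E_0(N)$ for the lowest energy of $N$ atoms. Constants $C$ do not
depend on $L$ or $\eps$.

For $L>2\ell$ we divide $\Lambda$ into rectangular boxes $B$ with sides between $\ell$
and $2\ell$, using cubes of side $\ell$ if $\ell$ divides $L$. Let $H_B$ consist of
the terms of $H_0$ inside $B$, with $\mu$ frozen at one of its values $\mu_B$ in the
box. Its lowest energy is $E_B\le0$. Put $N_B=\sum_{x\in B}n_x$ and
$D_B=\frac12\sum_{x\in B}n_x(n_x-1)$.

From $\pm(T_{xy}+T_{yx})\le n_x+n_y$ we obtain, with $C$ independent of $\ell$,
\begin{gather}
H_B\ge\frac U4\sum_{x\in B}n_x^2-C|B|\quad\text{and likewise for }H_0,\label{coerc}\\
\pm\Big(H_0-\sum_BH_B\Big)\le\big(C\ell^{-1/2}+o(1)\big)\sum_x(n_x^2+1).\label{cut}
\end{gather}
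For \eqref{cut}, use $n\le\ell^{-1/2}n^2+\ell^{1/2}$ on the surface sites, whose
fraction is at most $2d/\ell$. The term $o(1)$ comes from freezing $\mu$ and vanishes
as $L\to\infty$.

Now let $\mu$ be constant. Any two boxes tile a common torus, so \eqref{coerc} and
\eqref{cut} show that the energy per site has a limit $f(\mu,U)$, with
\begin{equation}
\big|E_B/|B|-f(\mu,U)\big|\le C\ell^{-1/2}\label{limit}
\end{equation}
locally uniformly in $\mu$ and $U>0$. The function $f$ is concave. By \eqref{dia}
below it does not depend on $s$, so it is the energy of the spinless model. We need
the following auxiliary fact, proved in Section~\ref{sec:pair}.

\begin{proposition}\label{prop:C1}
The function $f$ is continuously differentiable.
\end{proposition}

The filling, the pair density and their ratio are therefore well defined:
\begin{equation}
\rho=-\partial_\mu f=\av n,\qquad g=2\partial_Uf=\av{n(n-1)},\qquad \kappa=g/\rho.
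\label{kappa}
\end{equation}
We shall also see that $g\le\rho^2$. Hence $\kappa$ is continuous if we set
$\kappa=0$ where $\rho=0$.

\section{Preparation of the gas and energy bounds}\label{sec:prep}

We load $N$ atoms into a continuous trapping potential $v(x/L)$, and let
$N/\vol\to\nu>0$. The potential may vanish, or it may be harmonic in the region
occupied by the cloud. Since $\rho$ grows continuously from $0$ to $\infty$ with
$\mu$, we can choose $\mu(r)=\mu_0-v(r)$ such that $\int\rho(r)\,dr=\nu$. Here
$\rho(r)$ and $\kappa(r)$ denote \eqref{kappa} evaluated at $\mu(r)$.

For a field $\zeta(r)$ of unit spinors let $Q(r)=1-|\zeta(r)\rangle\langle\zeta(r)|$.
The operator
\begin{equation}
A[\zeta]=\sum_iQ_i(x_i/L)
\end{equation}
counts the atoms that are not in the local spin state. We fix a Lipschitz field
$\zeta^{\rm in}$ and admit any pure or mixed initial state of $N$ atoms with
\begin{equation}
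\av{H_0}_0\le E_0(N)+\eta\vol,\qquad\eta\to0,\qquad
\av{A[\zeta^{\rm in}]}_0=o(\vol).\label{init}
\end{equation}
The idealized sequence of \cite{Becker} is a polarized ground state followed by a
uniform rf pulse. It has $\eta=0$ and $\av{A[\zeta^{\rm in}]}_0=0$.

Since $\pm V\le C\sum_xn_x^2$, a bound of the form \eqref{coerc} holds for $H$ when
$\eps$ is small. Conservation of $\av H$ then gives, at \emph{all} times $t$,
\begin{equation}
\sum_x\av{n_x^2}_t\le C\vol,\qquad \av{H_0}_t\le E_0(N)+(\eta+C\eps)\vol.\label{energy}
\end{equation}
The excess energy may be far larger than any gap. The next section shows what can be
deduced from its small density alone.

\section{Low-energy states across the SF-MI transition}

\subsection{Local rigidity}

We treat two systems together. In each, a state is a family of vectors $\Psi(n)$
indexed by occupation configurations $n$. Mixed states are purified, and the auxiliary
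space is included in $\Psi(n)$. The energy has the form
\begin{equation}
\sum_nE_{\rm diag}(n)\|\Psi(n)\|^2
-\sum_{n\to n'}j(n,n')\,{\rm Re}\av{\Psi(n'),K(n',n)\Psi(n)}.\label{form}
\end{equation}
The second sum runs over reversible local \emph{moves}, with symmetric amplitudes
$j\ge j_0=\min(J,U/2)$ and operators of norm $\|K\|\le1$.

\emph{System I} is $H_0$, with $n=(n_x)$ and the spins contained in $\Psi(n)$. A move
is a hop $x\to y$, with $j=J\sqrt{n_x(n_y+1)}$ and $K=T_{yx}/\sqrt{n_x(n_y+1)}$. We
have $\|K\|\le1$ because $T_{yx}^\dagger T_{yx}$ equals $n_x$ plus a sum of $n_xn_y$
spin transpositions.

\emph{System II} consists of two independent copies of the homogeneous spinless model,
written in the modes $b_\pm$ defined by $a_{1,2}=(b_+\pm ib_-)/\sqrt2$. The hopping
keeps its form, and the on-site interaction becomes
\begin{equation}
\frac U4\big[n_+(n_+-1)+n_-(n_--1)\big]+Un_+n_-
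-\frac U4\big(b_+^{\dagger2}b_-^2+b_-^{\dagger2}b_+^2\big).
\end{equation}
Here $n=(n_{x+},n_{x-})$. The moves are hops and conversions of a pair on one site,
and $K=1$.

Put $\Phi(n)=\|\Psi(n)\|$, and $\varphi(n)=\Psi(n)/\Phi(n)$ where $\Phi(n)>0$. Fix
$\ell$ and a cutoff $M$. A \emph{class} of the box $B$ is a connected component, under
moves inside $B$, of the set of configurations on $\Lambda$ with at most $M$ atoms in
$B$. Its \emph{weight} is the sum of $\Phi^2$ over it. Let $R=R(\ell,M)$ bound the
number of configurations of one box with at most $M$ atoms. Each class then has at most
$R$ elements. We call a class \emph{$\gamma$-good} if $\Phi>0$ throughout it and
$\|\varphi(n')-K\varphi(n)\|\le\gamma$ for each of its moves.

\begin{lemma}\label{lem:rigid}
For given $\ell$, $M$ and $\gamma>0$ there is $\delta>0$, independent of $L$, with the
following property in both systems. If the energy exceeds its minimum by at most
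$\delta\vol$, the classes that are not $\gamma$-good have total weight at most
$\gamma\vol$, summed over all boxes.
\end{lemma}

\begin{proof}
Constants may depend on $\ell$ and $M$ here, and we take $\delta\le1$. For a
probability distribution $p$ put
\[
\mathcal E(p)=\sum_nE_{\rm diag}(n)p(n)-\sum_{n\to n'}j\sqrt{p(n)p(n')}.
\]
This is the energy of the wave function $\sqrt p$, with all spins parallel in
system~I. It is therefore at least the minimal energy. Since $\|K\|\le1$, the energy
\eqref{form} is at least
\begin{equation}
\mathcal E(\Phi^2)+\frac12\sum_{n\to n'}j\,\Phi(n)\Phi(n')\,
\|\varphi(n')-K\varphi(n)\|^2.\label{dia}
\end{equation}
So the last term is at most $\delta\vol$, and $p=\Phi^2$ minimizes $\mathcal E$ up to
$\delta\vol$. It remains to show that $\Phi$ rarely drops sharply along a move.

\emph{Step 1.} Let $S(\theta)$ be the sum of $\Phi(n)^2$ over all moves $n\to n'$
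within classes such that $\Phi(n')\le\theta\Phi(n)$. Suppose $w=3R\theta^2\le1/2$.
Define a Markov kernel $\mathcal R_B$ as follows. If $B$ holds at most $M$ atoms, then
with probability $w$ its configuration is replaced by a uniformly chosen one with at
most $M$ atoms. Otherwise nothing changes. We use $p'=\prod_B\mathcal R_B\,p$ as a
trial distribution. Its diagonal energy differs from that of $p$ by at most $Cw\vol$.

Group the moves according to the change $\alpha\to\alpha'$ that they make in the one
or two boxes they touch. The amplitude is constant in a group, which contributes
$-j\sum_\xi\sqrt{p(\alpha,\xi)p(\alpha',\xi)}$, where $\xi$ is the configuration
elsewhere. Apply first the kernels of the touched boxes. The result is at least
$(1-w)^2p$. For a move counted in $S(\theta)$ we have the better bound
\[
\sqrt{\mathcal R_Bp(n)\,\mathcal R_Bp(n')}
\ge(1-w)\Phi(n)\sqrt{\Phi(n')^2+3\theta^2\Phi(n)^2}
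\ge(1-w)\big[\Phi(n)\Phi(n')+\theta\Phi(n)^2\big].
\]
The remaining kernels act only on $\xi$. By the Cauchy--Schwarz inequality they cannot
decrease the sum over $\xi$. Also $\sum j\Phi(n)\Phi(n')\le C\vol$ by \eqref{coerc}.
Hence $\mathcal E(p')\le\mathcal E(p)+C\theta^2\vol-j_0\theta S(\theta)/2$, which gives
\begin{equation}
S(\theta)\le C(\theta+\delta/\theta)\vol.\label{steep}
\end{equation}

\emph{Step 2.} For small $\beta>0$ set $u_0=1$, $\theta_k=\beta u_k^2$ and
$u_{k+1}=\theta_ku_k$. In a class of positive weight choose a point where $\Phi$ takes
its maximum $\Phi_*$. The weight is at most $R\Phi_*^2$. Call the class flat if
$\Phi\ge u_R\Phi_*$ throughout it.

If the class is not flat, follow a shortest path from the chosen point to a point with
$\Phi<u_R\Phi_*$. For some $k<R$ this path contains a move with $\Phi(n)\ge u_k\Phi_*$
and $\Phi(n')<u_{k+1}\Phi_*$. That move is counted in $S(\theta_k)$. By \eqref{steep},
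the classes that are not flat have total weight at most
\[
R\sum_{k<R}u_k^{-2}S(\theta_k)\le C\big(\beta+\delta\beta^{-1}u_R^{-4}\big)\vol.
\]
A flat class that is not $\gamma$-good contributes at least
$j_0u_R^2\gamma^2\Phi_*^2/2$ to the last term of \eqref{dia}. These classes thus have
total weight at most $C\delta u_R^{-2}\gamma^{-2}\vol$. Choose first $\beta$ and then
$\delta$ small.
\end{proof}

\subsection{Local spin symmetry}

Let $\Pi_B$ project onto states that are totally symmetric in the spins of the atoms
located in $B$.

\begin{lemma}\label{lem:sym}
If $\av{H_0}\le E_0+o(\vol)$, then for fixed $\ell$ and $M$,
\[
\sum_B\av{\one(N_B\le M)(1-\Pi_B)}=o(\vol).
\]
\end{lemma}

\begin{proof}
The projector $\Pi_B$ commutes with every $n_x$ and with hops inside $B$. Each class
contains a configuration $n^0$ in which all atoms of $B$ share one site. Bose symmetry
gives $\Pi_B\Psi(n^0)=\Psi(n^0)$. In a $\gamma$-good class, following a path from
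$n^0$ to $n$ gives $\|(1-\Pi_B)\varphi(n)\|\le R\gamma$. By Lemma~\ref{lem:rigid} the
sum is eventually at most $(\gamma+R^2\gamma^2)\vol$, for every $\gamma>0$.
\end{proof}

\subsection{Filling and pair density}\label{sec:pair}

We now prove Proposition~\ref{prop:C1}. Comparing two copies in sum and difference
variables is an idea of Ginibre \cite{Ginibre}, which Lebowitz \cite{Lebowitz} applied
to the coexistence of phases.

Consider translation-invariant states $\omega$ on $\mathbb Z^d$, of one or two
spinless copies, that are given by density matrices on boxes and have
$\omega(n_x^2)<\infty$. Restriction to large boxes shows that their energy per site is
at least $f$ or $2f$, respectively. We call $\omega$ a \emph{minimizer} if equality
holds. The states with $\omega(n_x^2)\le C$ form a compact set for trace-norm
convergence on boxes. On this set the filling and the hopping energy are continuous,
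and $\omega(n_x^2)$ is lower semicontinuous. Hence limits of translation-averaged
ground states are minimizers, and the minimizers form a compact face of the invariant
states. The extreme points of this face are ergodic. For a bounded on-site operator
$\sigma$ they therefore obey \cite[Sec.~4.3]{BR}
\begin{equation}
|B|^{-2}\sum_{x,y\in B}\omega(\sigma_x\sigma_y)\to\omega(\sigma_0)^2
\quad\text{as the cube $B$ grows}.\label{erg}
\end{equation}

Let $\omega$ be an ergodic minimizer of two copies. Its restriction to a cube of side
$L$, regarded as a state on the torus, has excess energy $o(\vol)$. So
Lemma~\ref{lem:rigid} applies. For an integer $k$ and $x,y\in B$ put
\[
\sigma_x=\one(n_{x+}+n_{x-}=k)\,b_{x+}^\dagger b_{x-},\qquad
O=\sigma_x\sigma_y\one(N_B\le M).
\]
The matrix elements of $O$ are nonnegative. They connect configurations of the same
class, because the two atoms can be brought to one site, converted and moved back. In
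a $\gamma$-good class $|\av{\varphi(n'),\varphi(n)}-1|\le R\gamma$ for all $n,n'$.
Averaging over the cubes of side $\ell$ shows that $\omega(O)$ lies within
$\|O\|(R+\ell^d)\gamma$ of $[0,\infty)$.

Letting $\gamma\to0$ and then $M\to\infty$ gives $\omega(\sigma_x\sigma_y)\ge0$. This
holds for all $x,y$, since $\ell$ is arbitrary. By \eqref{erg},
$\omega(\sigma_0)^2\ge0$, so $\omega(\sigma_0)$ is real. The occupations of the two
copies on a site satisfy $n_1-n_2=i(b_+^\dagger b_--b_-^\dagger b_+)$, and thus
\[
\omega\big(\one(n_1+n_2=k)(n_1-n_2)\big)=0.
\]
By the Krein--Milman theorem this holds for every minimizer of two copies. We apply it
to $\omega_1\otimes\omega_2$, where $\omega_1,\omega_2$ are minimizers of one copy, and
sum over $k$ with weights $1$ and $k$. It follows that all minimizers have the same
$\rho=\omega(n)$ and the same $g=\omega(n(n-1))$.

By the variational principle, $(-\rho,g/2)$ is a supergradient of $f$. Along a
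convergent sequence of parameters, any limit of minimizers is a minimizer. The
filling, the hopping energy and the total energy converge to those of the limit, and
therefore so does $g$. A concave function with a continuous supergradient is
continuously differentiable. \qed

The hopping energy per site is at least $-zJ\rho$. A product of coherent states
attains this value and has pair density $\rho^2$. This gives the bound $g\le\rho^2$
announced above.

\subsection{Local equilibrium}

We call a quantity \emph{negligible} if its ratio to $\vol$ tends to zero when first
$L\to\infty$ and then $\ell\to\infty$. Let $\rho_B$ and $\kappa_B$ be the values of
\eqref{kappa} at $\mu_B$.

\begin{lemma}\label{lem:loc}
Suppose $\av{H_0}\le E_0+o(\vol)$. Let $Y_B$ be Hermitian operators on the boxes, of
uniformly bounded norm, that commute with $H_B$, $N_B$ and $D_B$. Then
\[
\sum_B\av{Y_B(2D_B-\kappa_BN_B)}\quad\text{and}\quad\sum_B\av{Y_B(N_B-\rho_B|B|)}
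\]
are negligible. So is $\sum_B\av{\one(N_B>M)\sum_{x\in B}n_x^2}$, if $M=M_0\ell^d$
with a sufficiently large constant $M_0$.
\end{lemma}

\begin{proof}
By \eqref{coerc} and \eqref{cut},
\begin{equation}
\sum_B\av{H_B-E_B}\le\big(C\ell^{-1/2}+o(1)\big)\vol.\label{excess}
\end{equation}
Let $Z_B=2D_B-\kappa_BN_B$. On the subspace where $Y_B=y$, the operator
$H_B-\lambda Y_BZ_B$ is the box Hamiltonian with parameters
$(\mu_B-\lambda y\kappa_B,\,U-2\lambda y)$. The first-order change of $f$ in this
direction is $\lambda y(\kappa\rho-g)=0$. Proposition~\ref{prop:C1} and \eqref{limit}
therefore give, uniformly in $B$,
\[
\lambda Y_BZ_B\le H_B-E_B+\big(o(|\lambda|)+C\ell^{-1/2}\big)|B|.
\]
The same inequality holds for $Z_B=N_B-\rho_B|B|$, where the constant term cancels the
first-order change. Take $\lambda=\pm\ell^{-1/4}$ and use \eqref{excess}.

Finally, $\sum_{x\in B}n_x^2\ge N_B^2/|B|$. For $N_B>M_0\ell^d$, \eqref{coerc} thus
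gives $H_B-E_B\ge\frac U8\sum_{x\in B}n_x^2$, and \eqref{excess} applies again.
\end{proof}

Both lemmas apply to the evolving gas. To see this, take a ground state in Fock space
with a definite number of atoms. By Lemma~\ref{lem:loc} this number is $N+o(\vol)$. By
the Perron--Frobenius theorem, $E_0(N')$ is also the lowest energy of $N'$
distinguishable atoms. Adding an atom in the uniform orbital, or dropping the repulsion
of one atom, then shows $|E_0(N'+1)-E_0(N')|\le C$ for $N'=O(\vol)$. Hence
$E_0(N)=E_0+o(\vol)$. By \eqref{energy}, Lemmas~\ref{lem:sym} and~\ref{lem:loc} hold
uniformly in time as $L\to\infty$ and $\eps\to0$.

\section{Spin dynamics in a triangular lattice}

\subsection{The renormalized mean-field equation}\label{sec:thm}

For a unit spinor $\zeta$ let
$W^\zeta={\rm tr}_2[W(1\otimes|\zeta\rangle\langle\zeta|)]$ be its mean field. At each
position $r$ we solve, in the slow time $\tau=\eps t$,
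\begin{equation}
i\partial_\tau\zeta=\big(h+\kappa(r)W^\zeta\big)\zeta,\qquad
\zeta(r,0)=\zeta^{\rm in}(r).\label{mf}
\end{equation}

\begin{theorem}
Fix any $J,U,\nu>0$, and prepare the gas as in \eqref{init}. Let $L\to\infty$ and
$\eps\to0$, and assume one of the following:
\begin{itemize}
\item[(a)] $v$ and $\zeta^{\rm in}$ are constant, with no relation between $L$, $\eps$
and $\eta$;
\item[(b)] $(\eta+\eps)/(\eps L)^2\to0$.
\end{itemize}
Then, uniformly on every bounded interval $0\le\tau\le T$, the exact evolution under
$H$ satisfies
\begin{equation}
\vol^{-1}\av{A[\zeta(\cdot,\tau)]}_{\tau/\eps}\to0.\label{main1}
\end{equation}
For every continuous function $\chi$ it also satisfies
\begin{equation}
\frac1{\vol}\sum_x\chi(x/L)\av{a^\dagger_{xm'}a_{xm}}_{\tau/\eps}\to
\int\chi(r)\rho(r)\,\zeta_m(r,\tau)\overline{\zeta_{m'}(r,\tau)}\,dr.\label{main2}
\end{equation}
\end{theorem}

In case (a) the thermodynamic limit may be taken first. For $\eta=O(\eps)$, condition
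(b) reads $L\gg\eps^{-1/2}$: the cloud is much larger than the spin healing length.

A trapped gas does need a lower bound on its size. At fixed $L$ and $N$, the ground
states of $H_0$ have totally symmetric spins \cite{EL} and are separated from the rest
by a gap. If $\eta=0$ and $\eps$ vanishes fast enough, \eqref{energy} confines the gas
to these states. Its spin state then cannot vary with position.

\subsection{Proof of the theorem}

Fix $0<\gamma\le1$ and a Lipschitz function $\tilde\kappa$ with
$|\tilde\kappa-\kappa|\le\gamma$. In case (a) take $\tilde\kappa=\kappa$. Until the
last step, $\zeta$ denotes the solution of \eqref{mf} with $\tilde\kappa$ in place of
$\kappa$. It is Lipschitz in $r$, uniformly for $\tau\le T$. Write
$A=A[\zeta(\cdot,\tau)]$. Since $\partial_\tau Q=-i[h+\tilde\kappa W^\zeta,Q]$, the
terms containing $h$ cancel, and
\begin{equation}
\frac{d\av A}{d\tau}=\frac1\eps\av{i[H_0,A]}+\av\Gamma,\qquad
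\Gamma=\sum_{i<j}\delta_{x_i,x_j}G_{ij}-\sum_i\tilde\kappa(x_i/L)\,G^\zeta_i.\label{dA}
\end{equation}
Here $G_{12}=i[W_{12},Q_1+Q_2]$ and $G^\zeta=i[W^\zeta,Q]$, evaluated at the positions
of the atoms.

\emph{Step 1: spin currents.} In case (a), $[H_0,A]=0$. In case (b) we use Bloch's
variational argument \cite{Bohm}. Expand $Q(x/L)=\sum_au_a(x)S_a$ in a fixed basis of
Hermitian matrices, and correspondingly $A=\sum_aA_a$. Conjugation with
$e^{i\lambda A_a}$ preserves all $n_x$. It multiplies the hop $x\to y$ by the matrix
$\exp\{i\lambda[u_a(y)-u_a(x)]S_a\}$, where $u_a(y)-u_a(x)=O(1/L)$. The conjugated
Hamiltonian is still at least $E_0(N)$. Taylor's formula and \eqref{energy} give, for
every real $\lambda$,
\[
0\le(\eta+C\eps)\vol+\lambda\av{i[A_a,H_0]}+C_{\gamma,T}\lambda^2L^{-2}\vol.
\]
Optimizing in $\lambda$ yields
$|\av{i[H_0,A]}|\le C_{\gamma,T}\sqrt{\eta+\eps}\,\vol/L$. By (b), the first term in
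\eqref{dA} is $o(\vol)$.

\emph{Step 2: reduction to symmetric spins.} Freeze $\zeta$ and $\tilde\kappa$ in each
box, at the point used for $\mu_B$. By \eqref{energy} this changes $\av\Gamma$ and
$\av A$ by $o(\vol)$. We obtain sums of box operators $\Gamma_B$ and $A_B$, with
$\pm\Gamma_B\le C\sum_{x\in B}n_x^2$. Take $M$ as in Lemma~\ref{lem:loc}, so that the
sectors $N_B>M$ contribute negligibly. Put $\Pi'_B=\Pi_B\one(N_B\le M)$. Then
\[
\big|\av{\Gamma_B\one(N_B\le M)}-\av{\Pi_B'\Gamma_B\Pi_B'}\big|
\le CM^2\av{\one(N_B\le M)(1-\Pi_B)}^{1/2}.
\]
By Lemma~\ref{lem:sym} and the Cauchy--Schwarz inequality, these errors sum to
$o(\vol)$. It remains to bound $\sum_B\av{\Pi_B'\Gamma_B\Pi_B'}$.

\emph{Step 3: the coupling.} Let $X_{ij}=G_{ij}-G_i^\zeta-G_j^\zeta$. Denote by
$\bar X$ its average over the pairs of atoms in $B$, and by $\bar G^\zeta$ the average
of $G^\zeta_i$ over the atoms in $B$. Empty averages are zero. Put
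$\bar G=\bar X+2\bar G^\zeta$. Between symmetric spin states each $G_{ij}$ acts as
$\bar G$, while the factors $\delta_{x_i,x_j}$ act on positions and sum to $D_B$.
Therefore
\begin{equation}
\Pi_B'\Gamma_B\Pi_B'=\Pi_B'\Big[\tfrac12(2D_B-\kappa_BN_B)\bar G
+(\kappa_B-\tilde\kappa_B)N_B\bar G^\zeta+\tfrac12\kappa_BN_B\bar X\Big].\label{split}
\end{equation}
At fixed $N_B$ the operator $Y_B=\Pi'_B\bar G$ acts on spins only, so it commutes with
$H_B$, $N_B$ and $D_B$. It is Hermitian, with norm at most $C\|W\|$. By
Lemma~\ref{lem:loc} the first term of \eqref{split} has a negligible sum. This is the
step that selects $\kappa=g/\rho$. The second term contributes at most $C\gamma\vol$.

\emph{Step 4: the remainder.} Let $P=1-Q$. We have
\[
X_{12}=i[W_{12}-W_1^\zeta-W_2^\zeta,\,Q_1+Q_2],\qquad
Q_1P_2\,(W_{12}-W_1^\zeta-W_2^\zeta)\,P_1P_2=0,
\]
and the second identity also holds with $1$ and $2$ exchanged. Thus $X_{12}$ only
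connects the eigenvalue $2$ of $Q_1+Q_2$ with the eigenvalues $0$ and $1$.

Let $\psi$ be a symmetric state of $N_B\ge2$ spins, and let $\psi_k$ be its component
with $A_B=k$. Symmetry gives $\|Q_1Q_2\psi_k\|\le(k/N_B)\|\psi_k\|$. Hence
\[
N_B|\av{\psi,\bar X\psi}|\le C\sum_{k\ge2}k\,\|\psi_k\|
\big(\|\psi_{k-1}\|+\|\psi_{k-2}\|\big)\le C\av{\psi,(A_B+1)\psi}.
\]
Since $A_B\ge0$ commutes with $\Pi'_B$, the third term of \eqref{split} contributes at
most $C\av A+C\ell^{-d}\vol+o(\vol)$.

\emph{Step 5: conclusion.} Put $\alpha(\tau)=\av A/\vol$. As $\ell$ can be taken
arbitrarily large, Steps 1 to 4 give
\[
\alpha'(\tau)\le C_1\big(\alpha(\tau)+\gamma\big)+o(1)
\]
uniformly on $[0,T]$, with $C_1$ independent of $\gamma$. By \eqref{init} and
Gr\"onwall's inequality, $\alpha\le\gamma e^{C_1T}+o(1)$. The solutions of \eqref{mf}
with $\kappa$ and with $\tilde\kappa$ differ by at most $C_T\gamma$. Letting
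$\gamma\to0$ proves \eqref{main1}.

Let $\alpha_x$ be the contribution of site $x$ to $\av A$. By the Cauchy--Schwarz
inequality, $\av{a^\dagger_{xm'}a_{xm}}$ differs from $\av{n_x}\zeta_m\bar\zeta_{m'}$
by at most $2(\av{n_x}\alpha_x)^{1/2}$. These errors sum to $o(\vol)$ by
\eqref{main1}. Lemma~\ref{lem:loc} with scalar $Y_B$ then replaces $\av{n_x}$ by
$\rho(x/L)$ in the sum, which proves \eqref{main2}. \qed

\subsection{The coupling at weak and strong interaction}

Ordinary mean-field theory has $\rho$ in place of $\kappa$. The two compare as follows.

\begin{proposition}\label{prop:kappa}
At fixed filling $\rho>0$, the coupling $\kappa$ depends only on $U/J$ and is
nonincreasing in it. It satisfies $0<\kappa<\rho$, and $\kappa\to\rho$ as $U/J\to0$.
With $m=\lfloor\rho\rfloor$ and $\kappa_\infty=m(2\rho-m-1)/\rho$,
\begin{equation}
\kappa_\infty\le\kappa\le\kappa_\infty+2zJ/U.\label{bounds}
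\end{equation}
At integer filling, $\kappa_\infty=\rho-1$.
\end{proposition}

\begin{proof}
The minimizers of filling $\rho$ are the invariant states of that filling with the
least sum of hopping and interaction energy. So $g$ depends only on $\rho$ and $U/J$.
Testing the minimizers for two values of $U$ against each other gives monotonicity.
The lower bound in \eqref{bounds} follows from $(n-m)(n-m-1)\ge0$. For the upper bound,
compare with a product of mixtures of the Fock states $m$ and $m+1$, which has zero
hopping energy.

If $g=\rho^2$, the product of coherent states is a minimizer. Varying its factor shows
that the coherent state is an eigenvector of
$\frac U2n(n-1)-\mu n-zJ\sqrt\rho\,(a+a^\dagger)$. But this operator multiplies its
amplitudes by a nonconstant polynomial in $n$, a contradiction. If $g=0$, no class with
$N_B\ge2$ is $\gamma$-good. Lemma~\ref{lem:rigid} then forces $N_B\le1$ in cubes of
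every size, so $\rho=0$.

Finally let $U/J\to0$. Comparison with the coherent state shows
$\omega((a_x-a_y)^\dagger(a_x-a_y))\to0$ for neighbours, and hence for all fixed $x,y$.
With $\hat n_x=\min(n_x,M)$ and $x\ne y$,
\[
g\ge\omega(a_x^\dagger\hat n_xa_x)=\omega(a_y^\dagger\hat n_xa_y)+o(1)
\ge\omega(\hat n_x\hat n_y)+o(1).
\]
Average over $x\ne y$ in a box $B$, and use $\omega(\hat n_x)\ge\rho-\rho^2/M$. For
$M>\rho$ this gives $\liminf g\ge(\rho-\rho^2/M)^2-M^2/|B|$. Let $|B|\to\infty$ and
then $M\to\infty$.
\end{proof}

\subsection{The spin dynamics resonance of $F=1$ atoms}

For $F=1$ we have $\eps h=qF_z^2$ and $\eps W=U_2\,\mathbf F_1\cdot\mathbf F_2$, where
$q\ne0$ is the quadratic Zeeman energy. The linear Zeeman term commutes with $H$ and
does not affect the populations. Equation \eqref{mf} is then the usual single-mode
equation, with energy $\frac c2\av{\mathbf F}^2+q\av{F_z^2}$ per atom and
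$c=U_2\kappa$.

After a $\pi/2$ pulse, $\zeta^{\rm in}=(1/2,1/\sqrt2,1/2)$. The known solution is
$|\zeta_0|^2=[1-k\,{\rm sn}_k^2(qt)]/2$ with $k=c/q$, where ${\rm sn}_k$ is Jacobi's
elliptic function of modulus $k$ \cite{Kron,Becker}. By the theorem, the exact
many-body population of $m_F=0$ is
\begin{equation}
\frac{N_0(t)}N=\frac12-\frac1{2\nu}\int\rho(r)\,k(r)\,{\rm sn}^2_{k(r)}(qt)\,dr+o(1),
\qquad k(r)=\frac{U_2\,\kappa(r)}q.\label{pop}
\end{equation}
The period diverges at $|k|=1$. A homogeneous gas therefore has its resonance at
\begin{equation}
|q_{\rm res}|=|U_2|\,\frac{\av{n(n-1)}}{\av n}.\label{res}
\end{equation}

By Proposition~\ref{prop:kappa}, the resonance exists at every lattice depth. It lies
strictly below the density-based value $|U_2|\rho$, and approaches that value for
$U/J\to0$. The correction can be large. At $U/zJ=10$, numerical phase diagrams place
the triangular lattice in the insulator for both $\rho=1$ and $\rho=2$
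\cite{Teichmann}. There \eqref{bounds} gives $|q_{\rm res}/U_2|\le0.2$ instead of $1$
for $\rho=1$, and $1\le|q_{\rm res}/U_2|\le1.2$ instead of $2$ for $\rho=2$.

In a trap, $\kappa$ is constant on each Mott shell. Each shell thus contributes a single
undamped elliptic function to \eqref{pop}, with its own resonance. For a shell of
filling $n$ at large $U/J$, the resonance is close to $(n-1)|U_2|$. These oscillations
are collective and differ from those of isolated sites \cite{Widera}, which
correspond to taking $J\to0$ before $\eps\to0$.

\section{Conclusion and Outlook}

We have derived the spin dynamics of lattice bosons with weak spin-dependent forces
from the many-body Schr\"odinger equation, at every filling and every $U/J$. The
single-mode description proposed in \cite{Becker} extends through the SF-MI transition
once its coupling is taken from the pair density. Its validity rests on the local
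symmetry of the spins and does not require a condensate. Through \eqref{res}, the spin
resonance measures the on-site pair correlation of the spinless gas.

The theorem concerns the single-band model at fixed $U/J$, vanishing excess energy
density and times of order $1/\eps$. It provides no rate of convergence, and so no
error bar for a particular atom. Explicit rates, longer times and traps of size
comparable to the spin healing length, where spin currents must be retained, are left
for future work.

\end{document}
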